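# Chaotic multiplications on every separable Banach space, and the non-existence of wildly chaotic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkarin constructed a Banach algebra with an element $a$ for which $\{ca^n\}$ and $\{a(1+a)^n\}$ are both dense. We show that every separable infinite-dimensional Banach space carries such a multiplication, and that it can be chosen nuclear. Consequently every such space supports a hypercyclic operator that is not weakly mixing, which answers a question of Bayart and Matheron. Among separable infinite-dimensional Fréchet spaces, the only exception is the space of all sequences. In the opposite direction, in any non-zero complex Banach algebra, the unimodular $\lambda$ for which $\{a(\lambda+a)^n\}$ is dense form a set of Hausdorff dimension less than one.

## 1. Introduction

The scalar field $\mathbb F$ is $\mathbb R$ or $\mathbb C$, $\mathbb T$ is the unit circle, and $\omega=\mathbb F^{\mathbb N}$. An operator $T$ is *hypercyclic* if it has a dense orbit, and *weakly mixing* if $T\oplus T$ is hypercyclic. Weak mixing is equivalent to the Hypercyclicity Criterion [4].

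Following Shkarin [10], an element $a$ of a topological algebra is *chaotic* if both
$$\{ca^n:c\in\mathbb F,\ n\ge1\}\qquad\text{and}\qquad\{a(1+a)^n:n\ge1\}$$
are dense. A complex Banach algebra is *wildly chaotic* if it has a chaotic element $a$ such that $\{a(\lambda+a)^n:n\ge1\}$ is dense for every $\lambda\in\mathbb T$. We write $M_a$ for multiplication by $a$.

### Previous results

Every separable infinite-dimensional Banach or Fréchet space supports a hypercyclic operator [1, 3, 5]. De la Rosa and Read [7] constructed a Banach space with a hypercyclic operator that is not weakly mixing. Bayart and Matheron [2] obtained such operators on many classical spaces, including $c_0$, $\ell_p$ for $1\le p<\infty$, and every Banach space with a normalized unconditional basis whose forward shift is bounded.

Shkarin [10] proved that an infinite-dimensional complex Banach algebra with a chaotic element exists. He deduced that, on this space, there is a hypercyclic $T$ with $\sigma(T)=\{1\}$ and $T\oplus T$ non-cyclic. He also noted that his construction can handle countably many values of $\lambda$. It gives little control over the underlying Banach space, and he posed four questions [10, Section 6]:

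1. Which separable infinite-dimensional Banach spaces admit such multiplications? Does $\ell_2$?
2. Is there a wildly chaotic infinite-dimensional Banach algebra?
3. Does every separable infinite-dimensional Banach space carry a hypercyclic $T$ with $T\oplus T$ non-cyclic and $\sigma(T)=\{1\}$?
4. Is this true without the spectral condition? This question is due to Bayart and Matheron.

To my knowledge these questions have remained open. We answer all four.

### New results

**Theorem A.** *Let $X$ be a separable infinite-dimensional Banach space over $\mathbb F$. Let $D\subset X\setminus\{0\}$ and $\Lambda\subset\{\lambda\in\mathbb F:|\lambda|=1\}$ be countable. There is a commutative associative multiplication on $X$ with the following properties.*

1. *It has the form $xy=\sum_j f_j(x)g_j(y)x_j$, where $f_j,g_j\in X^*$, $x_j\in X$ and $\sum_j\|f_j\|\|g_j\|\|x_j\|<1$. In particular, the given norm is submultiplicative.*
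2. *Every $M_x$ is nuclear and quasinilpotent.*
3. *For all $a\in D$ and $\lambda\in\Lambda$, the sets $\{ca^n:c>0,\ n\ge1\}$ and $\{a(\lambda+a)^n:n\ge1\}$ are dense in $X$.*

**Theorem B.** *For a separable infinite-dimensional Fréchet space $X$, the following are equivalent.*

1. *$X$ is not isomorphic to $\omega$.*
2. *$X$ has a continuous commutative associative multiplication with a chaotic element.*
3. *$X$ supports a hypercyclic operator $T$ with $T\oplus T$ non-cyclic.*
4. *$X$ supports a hypercyclic operator that is not weakly mixing.*

*If $X$ is a Banach space, then in (3) one can take $T-I$ nuclear and $\sigma(T)=\{1\}$.*

**Theorem C.** *Let $A\ne\{0\}$ be a complex Banach algebra and let $a\in A$. Then*
$$\Lambda(a)=\{\lambda\in\mathbb T:\ \{a(\lambda+a)^n:n\ge1\}\text{ is dense in }A\}$$
*has Hausdorff dimension at most $293/294$. In particular, no non-zero Banach algebra is wildly chaotic.*

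The set $\Lambda(a)$ is a $G_\delta$ set. By Theorem A it can therefore be residual in $\mathbb T$, whereas by Theorem C it always has measure zero. We do not claim that $293/294$ is optimal.

Sections 2 and 3 prove Theorems A and B by a Baire category argument in a space of multiplications. Sections 4–6 are independent of them. They prove Theorem C by comparing an area estimate in projective Hilbert space with a sumset estimate derived from the Bourgain–Demeter–Guth decoupling theorem.

## 2. Perturbing finite-dimensional nilpotent algebras

In Sections 2 and 3, a *product* is a commutative associative bilinear multiplication. It is *nilpotent* if, for some $N$, all products of $N$ elements vanish. For a product $m$ and a polynomial $u\in z\mathbb F[z]$, we write $u^m(b)$ for $u(b)$ computed using $m$.

**Definition.** A set $\mathcal U\subset z\mathbb F[z]$ is *free* if for every $N\geq1$ there are $u_k\in\mathcal U$, non-zero scalars $s_k\to0$ and a formal power series $\varphi$ such that:

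- $\varphi_k(t):=s_k^{-1}u_k(s_kt)$ converges coefficientwise to $\varphi(t)$;
- the series $t^i\varphi(t)^j$, for $i,j\ge 0$ and $i+j<N$, are linearly independent.

**Lemma 2.1.** *The set $\{cz^n:c>0,\ n\ge1\}$ is free. So is $\{z(\lambda+z)^n:n\ge1\}$ whenever $|\lambda|=1$.*

*Proof.* For the first set take $u_k=k^{N-1}z^N$ and $s_k=1/k$. Then $\varphi=t^N$, and the exponents $i+Nj$ with $0\le i<N$ are distinct.

For $u=z(\lambda+z)^n$ and $s=\lambda/n$ we have $s^{-1}u(st)=\lambda^nt(1+t/n)^n$. Along a subsequence this tends to $\zeta te^t$ with $|\zeta|=1$. The functions $t^{i+j}e^{jt}$ are linearly independent. ∎

The next proposition says that, after adjoining finitely many dimensions with zero multiplication, an arbitrarily small change of the product brings some $u(a)$ close to any prescribed target.

**Proposition 2.2.** *Let $E$ be a finite-dimensional space with a nilpotent product, let $a,y\in E$ with $a\ne0$, and let $\mathcal U$ be free. There is a finite-dimensional space $W$ with the following property. On $B=E\oplus W$ put*
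$$m_0(e+w,e'+w')=ee'.$$
*Then $(m_0,y)$ is a limit of pairs $(m,u^m(a))$, where $m$ is a nilpotent product on $B$ and $u\in\mathcal U$.*

*Proof.* **Step 1: a limit of ideals.** Choose $N$ with $E^N=0$, and take $u_k,s_k,\varphi$ as in the definition. Choose $M\ge N$ so that the series $t^i\varphi^j$, $i+j<N$, remain linearly independent modulo $t^M$.

Let $C=\mathbb F[\xi,\eta]/(\xi,\eta)^M$, with maximal ideal $\mathfrak m=(\xi,\eta)$. Let $I_k\subset\mathfrak m$ be the kernel of the unital homomorphism
$$C\to\mathbb F[z]/(z^M),\qquad \xi\mapsto z,\quad\eta\mapsto u_k(z).$$
After passing to a subsequence, the $I_k$ have equal dimension and converge in the Grassmannian to a subspace $I$, which is again an ideal.

We claim that $I\subset\mathfrak m^N$. Any element of $I$ is a limit of elements $\sum_{i+j<M}c_{ij}^{(k)}\xi^i\eta^j\in I_k$. Substituting $z=s_kt$ gives
$$\sum_{i+j<M}c_{ij}^{(k)}s_k^{i+j}\,t^i\varphi_k(t)^j\equiv0\pmod{t^M}.$$
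The terms with $i+j\ge N$ are $O(|s_k|^N)$. The vectors $t^i\varphi_k^j$ with $i+j<N$ converge to a linearly independent system in $\mathbb F[t]/(t^M)$. Hence, for $i+j<N$, we have $c_{ij}^{(k)}s_k^{i+j}=O(|s_k|^N)$, and so $c_{ij}^{(k)}\to0$. This proves the claim.

**Step 2: a limit of products.** Let $E^\#$ be the unitization of $E$. Consider the nilpotent algebra
$$R=(E\otimes1)\oplus(E^\#\otimes\mathfrak m)\subset E^\#\otimes C.$$
We identify $E$ with $E\otimes 1$ and $\mathfrak m$ with $1\otimes\mathfrak m$. Since $E^N=0$, there is a homomorphism $\pi:R\to E$ that is the identity on $E$ and satisfies $\pi\xi=a$ and $\pi\eta=y$.

The ideals $J_k=E^\#\otimes I_k$ of $R$ converge to the ideal $J=E^\#\otimes I$. By Step 1, $J\subset\ker\pi$. Choose a subspace $W$ with $\ker\pi=W\oplus J$, and put $B=E\oplus W$. Then $R=B\oplus J$, and $R=B\oplus J_k$ for large $k$. The corresponding projections onto $B$ satisfy $Q_k\to Q$.

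The quotient algebras $R/J_k$ and $R/J$ give nilpotent products on $B$:
$$m_k(b,b')=Q_k(bb')\ \longrightarrow\ m_\infty(b,b')=Q(bb').$$
Since $\eta-u_k(\xi)\in J_k$, we have $u_k^{m_k}(Q_k\xi)=Q_k\eta$.

Let $Z$ be the closure of the set of all triples $(m,b,u^m(b))$, where $m$ is a nilpotent product on $B$, $b\in B$ and $u\in\mathcal U$. We have shown that
$$(m_\infty,Q\xi,Q\eta)\in Z.$$
The set $Z$ is invariant under the action of $GL(B)$ given by
$$g\cdot(m,b,b')=\big(g\,m(g^{-1}\cdot,g^{-1}\cdot),\ gb,\ gb'\big).$$

**Step 3: contracting $W$.** Since $\pi Q=\pi$, the map $\pi:(B,m_\infty)\to E$ is a homomorphism with kernel $W$, and it sends $Q\xi,Q\eta$ to $a,y$.

Put $W_1=W$ and $W_{j+1}=\operatorname{span}m_\infty(B,W_j)$. These spaces decrease and are eventually zero. Write $W_j=V_j\oplus W_{j+1}$ and $V_0=E$. Set $w_0=0$ and $w_j=3^j$ for $j\ge1$. For $\tau>0$, let $g_\tau$ act on $V_j$ as multiplication by $\tau^{w_j}$. Then $g_\tau\to\pi|_B$ as $\tau\to0$.

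The action of $g_\tau$ multiplies the component $V_i\times V_j\to V_l$ of $m_\infty$ by $\tau^{w_l-w_i-w_j}$. Apart from the case $i=j=l=0$, a component can be non-zero only if $l>\max(i,j)$, and then the exponent is positive. The component with $i=j=l=0$ is the product of $E$. Therefore
$$g_\tau\cdot(m_\infty,Q\xi,Q\eta)\to(m_0,a,y),$$
and $(m_0,a,y)\in Z$.

**Step 4: fixing $a$.** Take a sequence of triples $(m,b,u^m(b))$ converging to $(m_0,a,y)$. Since $a\ne0$, along this sequence there are $g\in GL(B)$ with $gb=a$ and $g\to\mathrm{id}$. Applying them proves the proposition. ∎

## 3. Proofs of Theorems A and B

Let $X$ be a separable infinite-dimensional Fréchet space not isomorphic to $\omega$. Fix a countable base $(O_n)$ of non-empty open sets.

There is a continuous seminorm $p$ whose kernel has infinite codimension. Otherwise $X$ would be a countable projective limit of finite-dimensional spaces, and hence isomorphic to $\omega$. Choose inductively $e_n\in O_n$ outside the proper closed subspace $\ker p+\operatorname{span}(e_1,\dots,e_{n-1})$. Then $X_0=\operatorname{span}\{e_n\}$ is dense, and $p$ is a norm on $X_0$. If $X$ is a Banach space, we take instead $p=\|\cdot\|$ and $X_0=X$.

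Let $Y$ be the Banach space of linear functionals on $X$ bounded with respect to $p$. The completed projective tensor product
$$\mathcal T=Y\widehat\otimes Y\widehat\otimes X$$
is a Fréchet space. Each $\mu\in\mathcal T$ defines a bilinear map $X\times X\to X$, and $(\mu,x,x')\mapsto\mu(x,x')$ is jointly continuous. We identify finite tensors with the bilinear maps they define.

Call a projection $P$ on $X$ *admissible* if it belongs to the algebraic tensor product $Y\otimes X_0$. We need the following extension property.

> $(*)$ If $P$ is admissible and $PX\subset B\subset X_0$ with $\dim B<\infty$, there is an admissible projection $P'$ onto $B$ with $PP'=P$.

Indeed, the Hahn–Banach theorem gives an admissible projection $P_1$ onto $B\cap\ker P$. Take $P'=P+P_1(I-P)$.

Let $\mathcal N\subset\mathcal T$ consist of the maps $m(P\cdot,P\cdot)$, where $P$ is admissible and $m$ is a nilpotent product on $PX$. Let $\mathcal M$ be the closure of $\mathcal N$. It is a completely metrizable space containing $0$. By continuity, each of its elements defines a product on $X$.

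**Proposition 3.1.** *If $a\in X_0\setminus\{0\}$ and $\mathcal U$ is free, then the set of $\mu\in\mathcal M$ for which $\{u^\mu(a):u\in\mathcal U\}$ is dense in $X$ is a dense $G_\delta$ subset of $\mathcal M$.*

*Proof.* This set is the intersection of the open sets
$$\mathcal G_n=\{\mu\in\mathcal M:\ u^\mu(a)\in O_n\text{ for some }u\in\mathcal U\}.$$
By Baire's theorem, it suffices to approximate each $\mu\in\mathcal N$ by elements of $\mathcal G_n$.

Choose $y\in O_n\cap X_0$. By $(*)$, we can represent $\mu$ using an admissible projection $P$ whose range $E$ contains $a$ and $y$. Apply Proposition 2.2, and realize $W$ as a subspace of the infinite-dimensional space $X_0\cap\ker P$. Let $P'$ be a projection onto $B=E\oplus W$ given by $(*)$.

The map $m\mapsto m(P'\cdot,P'\cdot)$ goes from the finite-dimensional space of bilinear maps $B\times B\to B$ into $\mathcal T$. It is linear, hence continuous. It sends $m_0$ to $\mu$, and it sends each nilpotent product on $B$ to an element of $\mathcal N$ extending that product. Proposition 2.2 now gives $\mu\in\overline{\mathcal G_n}$. ∎

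**Proof of Theorem A.** By Lemma 2.1, Proposition 3.1 and Baire's theorem, property (3) holds on a dense subset of $\mathcal M$. Since $0\in\mathcal M$, we can choose such a $\mu$ of projective norm less than $1$. This gives (1), and shows that each $M_x$ is nuclear.

Each $M_x$ is also a norm limit of nilpotent operators. A non-zero spectral value of the compact operator $M_x$ (complexified if necessary) would be isolated. By continuity of Riesz projections, every nearby operator would then have a non-zero spectral value, which is impossible. This proves (2). ∎

**Proof of Theorem B.** Lemma 2.1 and Proposition 3.1 give (1)⇒(2).

For (2)⇒(3), let $a$ be chaotic. Then $T=I+M_a$ is hypercyclic. We repeat the argument of [10, Proposition 1.4], whose idea goes back to [2, 7]. Let $(x,y)\in X^2$. If $M_x=M_y=0$, then $(x,y)$ is fixed by $T\oplus T$. Otherwise $(v,w)\mapsto yv-xw$ is a non-zero continuous linear map that vanishes on the orbit of $(x,y)$. In neither case is $(x,y)$ cyclic.

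The implication (3)⇒(4) is immediate. The implication (4)⇒(1) is the theorem of Bayart and Matheron that every hypercyclic operator on $\omega$ is weakly mixing [2]; see also [11]. The last assertion follows by using the multiplication of Theorem A. ∎

## 4. An area estimate

From now on scalars are complex, and inner products are linear in the first variable. For an operator $T$ on a Hilbert space and a vector $v\ne0$, put
$$G_T(v)=\frac{\det\operatorname{Gram}(v,Tv,T^2v)}{\|v\|^6}.$$
This function is non-negative and continuous. It is unchanged when $v$ is multiplied by a non-zero scalar, or $T$ by a unimodular scalar. If $S$ is invertible and commutes with $T$, then
$$G_T(Sv)\ge\big(\|S\|\,\|S^{-1}\|\big)^{-6}G_T(v).\tag{4.1}$$

For $|z|<1$ and $t\in\mathbb R$, define
$$\gamma_t(z)=\log(1+e^{it}z),\qquad\beta_j(z)=\frac1{j!}\,\partial_t^j\gamma_t(z)\Big|_{t=0}.$$

**Lemma 4.1.** *There are absolute constants $r\in(0,1/4)$ and $C$ such that, whenever $\|T\|\le r$, $w\ne0$ and $\rho>0$,*
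$$\int_{[-\rho,\rho]^4}G_T\Big(\exp\Big(\sum_{j=0}^3x_j\beta_j(T)\Big)w\Big)\,dx\le C\rho^2.$$

*Proof.* All implied constants in this proof are absolute.

For a real polynomial $P(X)=\sum_{j=0}^3c_jX^j$, the coefficients of $z$ and $z^2$ in $\sum_j c_j\,j!\,\beta_j$ are $P(i)$ and $-P(2i)/2$. If both vanish, then $P$ has the four roots $\pm i,\pm2i$, so $P=0$. Hence the real span of $\beta_0,\dots,\beta_3$ has a basis $b_1,\dots,b_4$ with
$$(b_1,b_2,b_3,b_4)\equiv(z,\ iz,\ z^2,\ iz^2)\pmod{z^3}.$$
After a fixed linear change of variables, it suffices to estimate the integral of $G_T(v(x))$, where
$$v(x)=\exp\Big(\sum_{j=1}^4x_jb_j(T)\Big)w.$$

Consider the one-form
$$\alpha=\sum_j\alpha_j\,dx_j,\qquad\alpha_j=\frac{\operatorname{Im}\langle b_j(T)v,v\rangle}{2\|v\|^2}=O(1).$$
Let $\Omega=d\alpha=\sum_{j<l}\Omega_{jl}\,dx_j\wedge dx_l$. Since $\partial_jv=b_j(T)v$, differentiation gives
$$\Omega_{jl}=\frac{\operatorname{Im}\langle\Pi b_l(T)v,\ \Pi b_j(T)v\rangle}{\|v\|^2},\tag{4.2}$$
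where $\Pi$ is the orthogonal projection onto $v^\perp$. Thus $\Omega$ is the pull-back of the Fubini–Study form.

**Pointwise estimates.** Fix $x$ and normalize $\|v\|=1$. Put
$$F=\operatorname{span}(v,Tv),\qquad\kappa=\operatorname{dist}(Tv,\mathbb Cv),\qquad\tau=\operatorname{dist}(T^2v,F).$$
Then $G_T(v)=\kappa^2\tau^2$. We claim that, if $r$ is small enough,
$$|\Omega_{jl}|\lesssim\kappa^2,\qquad\Omega_{12}\ge\kappa^2/2,\qquad\Omega\wedge\Omega\ge G_T(v)\,dx,\tag{4.3}$$
where $dx=dx_1\wedge\dots\wedge dx_4$.

If $\kappa=0$, then $v$ is an eigenvector and all these quantities vanish. Otherwise write $Tv=cv+\kappa e$, with $e$ a unit vector orthogonal to $v$. From $T^2v-cTv=\kappa Te$ we get
$$\tau\le r\kappa.$$

Let $q$ be the monic characteristic polynomial of the compression of $T$ to $F$. Its two roots have modulus at most $r$. By the Cayley–Hamilton theorem, $h=q(T)v$ is orthogonal to $F$. Since $h-T^2v\in F$, we have $\|h\|=\tau$.

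Division by $q$ gives $b_j(z)=c_j+d_jz+k_j(z)q(z)$, where
$$d_j=\frac1{2\pi i}\int_{|\zeta|=1/2}\frac{b_j(\zeta)}{q(\zeta)}\,d\zeta,\qquad
k_j(z)=\frac1{2\pi i}\int_{|\zeta|=1/2}\frac{b_j(\zeta)}{q(\zeta)(\zeta-z)}\,d\zeta.$$
Thus $d_j=b_j'(0)+O(r)$, and $k_j(T)=\frac12b_j''(0)I+O(r)$ in operator norm. Since $b_j(T)v=c_jv+d_jTv+k_j(T)h$, we obtain
$$\Pi b_j(T)v=\kappa\,\xi_je+\eta_j,$$
where
$$\xi_j=b_j'(0)+O(r),\qquad\eta_j\perp F,\qquad\eta_j=\tfrac12b_j''(0)h+O(r\tau).$$

By (4.2), at the point $x$ we can write $\Omega=\kappa^2\Omega'+\tau^2\Omega''$, with
$$\Omega'=\Big(\sum_j\operatorname{Re}\xi_j\,dx_j\Big)\wedge\Big(\sum_j\operatorname{Im}\xi_j\,dx_j\Big)=dx_1\wedge dx_2+O(r)$$
and $\Omega''=dx_3\wedge dx_4+O(r)$. The form $\Omega'$ is decomposable, so $\Omega'\wedge\Omega'=0$ exactly. Using $\tau\le r\kappa$, we find
$$\Omega_{12}=\kappa^2(1+O(r)),\qquad\Omega\wedge\Omega=\kappa^2\tau^2(2+O(r))\,dx.$$
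This proves (4.3) for a sufficiently small absolute constant $r$.

**Integration.** We integrate by parts twice, as in the proof of the Chern–Levine–Nirenberg inequality. Put $Q_\rho=[-\rho,\rho]^4$. Take a smooth $\chi\ge0$ that equals $1$ on $Q_\rho$, is supported in $Q_{2\rho}$, and satisfies $|\nabla\chi|\lesssim\rho^{-1}$. Since $\alpha$ is bounded,
$$\int_{Q_\rho}\kappa^2\,dx\le2\int\chi\,(\partial_1\alpha_2-\partial_2\alpha_1)\,dx\lesssim\rho^3$$
for every $\rho>0$. By (4.3) and Stokes' theorem,
$$\int_{Q_\rho}G_T(v)\,dx\le\int\chi\,\Omega\wedge\Omega=-\int d\chi\wedge\alpha\wedge\Omega\lesssim\rho^{-1}\int_{Q_{2\rho}}\kappa^2\,dx\lesssim\rho^2.$$
∎

## 5. A sumset estimate

Put $\Gamma_m(s)=(s,s^2,\dots,s^m)$ and $p_m=m(m+1)$. We use the following theorem of Bourgain, Demeter and Guth [6]. For this formulation see [8, Theorem 1.2 and Section 3.3].

**Decoupling theorem.** *Let $K$ be a power of $2$, and let $F_1,\dots,F_K$ be Schwartz functions on $\mathbb R^m$. Suppose that $\widehat F_j$ is supported within distance $C_0K^{-m}$ of $\Gamma_m([(j-1)/K,\,j/K])$. Then, for every $\varepsilon>0$,*
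$$\Big\|\sum_jF_j\Big\|_{p_m}\le C(m,C_0,\varepsilon)\,K^\varepsilon\Big(\sum_j\|F_j\|_{p_m}^2\Big)^{1/2}.$$

The same inequality holds for functions on $\mathbb R^7$ whose Fourier supports are mapped into these sets by a surjective linear map $\mathbb R^7\to\mathbb R^m$. This follows from a linear change of variables, Fubini's theorem and Minkowski's inequality. The constant does not depend on the map.

Define
$$\Xi(n,t)=n(1,t,\dots,t^6)\in\mathbb R^7,$$
with coordinates indexed by $0,\dots,6$. Call $S\subset[L,2L]\times[0,L^{-1/7})$ an *$L$-set* if the second coordinates of distinct points of $S$ differ by at least $1/L$. Let $\Sigma(S)$ be the closed $21$-neighbourhood of the set of sums of $21$ elements of $\Xi(S)$, with repetitions allowed.

**Lemma 5.1.** *For every $\varepsilon>0$, all sufficiently large $L$ and every $L$-set $S$,*
$$(\#S)^{42}\le C_\varepsilon\,L^{33+\varepsilon}\operatorname{vol}\Sigma(S).$$

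*Proof.* We pass from the moment curve to the cone over it by a rescaling iteration of the kind introduced by Pramanik and Seeger [9].

Fix $\varepsilon'>0$ and a positive multiple $N$ of $420$. Implied constants may depend on both. For $L\ge2^N$, let $K$ be the largest power of $2$ with $K^N\le L$, so that $K^N\asymp L$. Put
$$\delta_m=K^{-N/m}\asymp L^{-1/m}\qquad(1\le m\le7).$$
Note that $\delta_7\ge L^{-1/7}$.

Divide $[L,2L]$ into $K^6$ equal parts. By pigeonholing, there are $n_0\in[L,2L]$ and $S'\subset S$ such that $\#S'\ge K^{-6}\#S$ and $|n/n_0-1|\le K^{-6}$ for all $(n,t)\in S'$.

Fix a Schwartz function $\psi$ on $\mathbb R^7$ with $\psi(0)=1$ and $\widehat\psi$ supported in the unit ball. For a half-open $K$-adic interval $I\subset[0,1)$, put
$$f_I(x)=\psi(x)\sum_{(n,t)\in S',\ t\in I}e^{2\pi i\,x\cdot\Xi(n,t)}.$$
For $1\le m\le6$, let
$$E_m=\max_{|I|=\delta_{m+1}}\|f_I\|_{p_m}^{p_m}.$$

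If $|\Xi(n,t)-\Xi(n',t')|\le2$, then the first two coordinates give $|t-t'|\le4/L$. So the unit balls centred at the points of $\Xi(S')$ have bounded overlap. Plancherel's theorem gives
$$E_1\lesssim L^{1/2}.\tag{5.1}$$

Now let $2\le m\le6$, and let $I=[c,c+\ell)$ be $K$-adic with $\ell/K\ge\delta_m$. Define a surjective linear map $A_I:\mathbb R^7\to\mathbb R^m$ by
$$(A_Ix)_j=\frac1{n_0\ell^j}\sum_{i=0}^j\binom ji(-c)^{j-i}x_i\qquad(1\le j\le m).$$
Its norm is $O(L^{-1}\ell^{-m})=O(K^{-m})$. For $(n,t)\in S'$ with $t\in I$,
$$A_I\Xi(n,t)=\frac n{n_0}\,\Gamma_m\Big(\frac{t-c}\ell\Big)=\Gamma_m\Big(\frac{t-c}\ell\Big)+O(K^{-m}).$$
The decoupling theorem therefore applies to the functions $f_J$, where $J$ runs over the $K$ children of $I$. It gives
$$\|f_I\|_{p_m}\lesssim K^{1/2+\varepsilon'}\max_J\|f_J\|_{p_m}.$$

Passing from length $\delta_{m+1}$ to length $\delta_m$ takes $N/p_m$ such steps. Hence
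$$E_m\lesssim L^{1/2+\varepsilon'}\max_{|J|=\delta_m}\|f_J\|_{p_m}^{p_m}.$$
For $|J|=\delta_m$, separation gives $\|f_J\|_\infty\lesssim L^{1-1/m}$. Since $p_m-p_{m-1}=2m$, it follows that
$$E_m\lesssim L^{1/2+\varepsilon'+2(m-1)}E_{m-1}.$$
Together with (5.1), this yields $E_6\lesssim L^{33+5\varepsilon'}$.

Finally, let $f=f_{[0,\delta_7)}$. Then $f(0)=\#S'$, and the Fourier transform of $f^{21}$ is supported in $\Sigma(S)$. Fourier inversion, Cauchy–Schwarz and Plancherel give
$$(\#S')^{42}=|f^{21}(0)|^2\le\operatorname{vol}\Sigma(S)\,\|f\|_{42}^{42}\le\operatorname{vol}\Sigma(S)\,E_6.$$
Replacing $S'$ by $S$ costs a factor of at most $K^{252}\le L^{252/N}$. It remains to choose $N$ and $\varepsilon'$ with $252/N+5\varepsilon'\le\varepsilon$. ∎

## 6. Proof of Theorem C

We prove a stronger statement about recurrence.

**Theorem 6.1.** *Let $a$ be a quasinilpotent element of a complex Banach algebra $A$, and suppose that $a$ is not nilpotent. Then*
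$$\Big\{\lambda\in\mathbb T:\ \liminf_{n\to\infty}\|a(\lambda+a)^n-a\|=0\Big\}$$
*has Hausdorff dimension at most $293/294$.*

*Proof.* **Passing to Hilbert space.** The powers of $a$ are linearly independent. Indeed, a non-trivial relation would have the form $a^kP(a)=0$ with $P(0)\ne0$. Then $P(a)$ is invertible in the unitization, and $a^k=0$.

Choose $\phi\in A^*$ with $\phi(a^{21})=\phi(a^{22})=0$ and $\phi(a^{23})=1$. With $r$ as in Lemma 4.1, define
$$J:A\to\ell_2,\qquad Jx=\big(r^{-j}\phi(a^jx)\big)_{j\ge0}.$$
This operator is bounded because $a$ is quasinilpotent. If $T$ is $r$ times the backward shift, then $J(ax)=TJx$.

Put $w=J(a^{21})$. The first non-zero coordinates of $w,Tw,T^2w$ are in positions $2,1,0$, so $G_T(w)>0$. By continuity there is $\delta>0$ such that, whenever $\|y_k-a\|<\delta$ for $1\le k\le21$, the vector $J(y_1\cdots y_{21})$ is non-zero and
$$G_T\big(J(y_1\cdots y_{21})\big)\ge\tfrac12G_T(w).$$

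Call $(n,\theta)\in\mathbb N\times\mathbb R$ a *return* if $\|a(e^{-i\theta}+a)^n-a\|<\delta$. Since $e^{-i\theta}I+T=e^{-i\theta}\exp\gamma_\theta(T)$, any $21$ returns $(n_k,\theta_k)$ satisfy
$$G_T\Big(\exp\Big(\sum_{k=1}^{21}n_k\gamma_{\theta_k}(T)\Big)w\Big)\ge\tfrac12G_T(w).\tag{6.1}$$

**Counting returns in a short arc.** Fix $\theta_0\in\mathbb R$ and a large $L$. Let $S$ be an $L$-set such that $(n,\theta_0+t)$ is a return for every $(n,t)\in S$. The constants below are independent of $\theta_0$, $L$ and $S$.

Put $T_0=e^{i\theta_0}T$, so that $G_{T_0}=G_T$. For $x\in\mathbb R^7$, define
$$g_x=\sum_{j=0}^6x_j\beta_j(T_0),\qquad\Phi(x)=G_{T_0}(e^{g_x}w).$$
For $(n,t)\in S$ we have $nt^7\le2$. Taylor's formula therefore gives, in operator norm,
$$n\gamma_{\theta_0+t}(T)=n\gamma_t(T_0)=g_{\Xi(n,t)}+O(1).$$
All these operators are functions of $T$, so they commute. By (4.1) and (6.1), there is a constant $c>0$ such that
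$$\Phi\ge c\quad\text{on }\Sigma(S).\tag{6.2}$$

The set $\Sigma(S)$ lies in the box
$$\mathcal Q=\prod_{j=0}^6\big[-63L^{1-j/7},\ 63L^{1-j/7}\big],$$
which has volume $O(L^4)$. Its first four sides have length at least $\rho=L^{4/7}$.

For fixed $x_4,x_5,x_6$, cover the corresponding slice of $\mathcal Q$ by a grid of four-dimensional cubes of side $\rho$. Apply Lemma 4.1 on each cube, with $w$ replaced by $e^{g_x}w$, where $x$ is the centre of the cube. The average of $\Phi$ over each cube is then $O(\rho^{-2})$. By (6.2),
$$\operatorname{vol}\Sigma(S)\lesssim\int_{\mathcal Q}\Phi\,dx\lesssim L^4\rho^{-2}=L^{3-1/7}.$$
Lemma 5.1 now gives $(\#S)^{42}\lesssim_\varepsilon L^{36-1/7+\varepsilon}$, and hence
$$\#S\lesssim_\varepsilon L^{6/7-1/294+\varepsilon}.\tag{6.3}$$

**Conclusion.** Let $\Theta_L$ be the set of $\theta\in[0,2\pi)$ for which there is a return $(n,\theta)$ with $L\le n\le2L$. Take a maximal $1/L$-separated subset of $\Theta_L$, and choose one such $n$ for each of its points. Cover $[0,2\pi)$ by $O(L^{1/7})$ half-open intervals of length $L^{-1/7}$, and apply (6.3) in each of them. It follows that $\Theta_L$ is covered by
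$$O_\varepsilon\big(L^{293/294+\varepsilon}\big)$$
intervals of length $2/L$.

If $e^{-i\theta}$ belongs to the set in the theorem, with $\theta\in[0,2\pi)$, then $\theta\in\Theta_{2^k}$ for infinitely many $k$. For $s>293/294+\varepsilon$, the series $\sum_k2^{k(293/294+\varepsilon-s)}$ converges. Hence the set has $s$-dimensional Hausdorff measure zero. Since $\varepsilon>0$ is arbitrary, the theorem follows. ∎

**Proof of Theorem C.** We may assume that there is some $\lambda\in\Lambda(a)$. Then $A$ is generated by $a$, so it is commutative.

If $\chi$ were a character of $A$, the geometric sequence $\chi(a)(\lambda+\chi(a))^n$ would be dense in $\mathbb C$, which is impossible. Hence $a$ is quasinilpotent. If $a$ were nilpotent, then $\lambda I+M_a$ would be a hypercyclic operator on a non-zero finite-dimensional space, which is also impossible.

Since $A$ has no isolated points, every dense sequence in $A$ has $a$ as a cluster point. Thus $\Lambda(a)$ is contained in the set of Theorem 6.1. ∎
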